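# Concentration along minimal submanifolds of codimension two for an elliptic Neumann problem with large exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a smooth bounded domain and let $\Gamma$ be a closed, two-sided, nondegenerate minimal hypersurface of $\partial\Omega$. We prove that the Neumann problem for $-\Delta u+u=u^p$ has positive solutions concentrating along $\Gamma$ for all large $p$ outside a set of exponentially small measure. We prove the analogous result for the stationary Keller–Segel equation $-\Delta u+u=\lambda e^u$ as $\lambda\to0$. Earlier constructions required rotational symmetry, which makes the problem planar. No symmetry is assumed here, and in dimension three the results apply to an open and dense set of domains.

## 1. Introduction

Let $\Omega$ be a smooth bounded domain in $\mathbb R^N$ with outer unit normal $\nu$. We study
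$$-\Delta u+u=u^p,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\tag{1.1}$$
for large $p$, together with
$$-\Delta u+u=\lambda e^u\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\tag{1.2}$$
for small $\lambda>0$. Both describe steady states of the Keller–Segel model [KS]. At equilibrium the cell density is a multiple of $e^{S(u)}$, where $u$ is the signal and $S$ the sensitivity. The choice $S=p\log u$ gives (1.1), and $S=u$ gives (1.2).

Up to a dilation, (1.1) is the Lin–Ni–Takagi problem $-\varepsilon^2\Delta u+u=u^p$ [LNT]. Ni [N] predicted that its solutions can concentrate on sets of positive dimension. For a set of dimension $h$ the relevant exponent is $p^*_{h+1}=(N-h+2)/(N-h-2)$.

For $p<p^*_{h+1}$ and a sequence $\varepsilon\to0$, Malchiodi and Montenegro [MM] obtained concentration on the whole boundary. Malchiodi [M] and Mahmoudi and Malchiodi [MaM] obtained it on nondegenerate minimal submanifolds of the boundary. Del Pino, Mahmoudi and Musso [DMM] treated $p=p^*_{h+1}$, $h\le N-7$, under a curvature condition. The limit $p\to p^*_{h+1}$, $h\le N-3$, was studied in symmetric domains by Manna and Pistoia [MP].

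The last of these exponents is $p^*_{N-1}=+\infty$, and it corresponds to codimension two. For $N=2$, spikes were constructed by Musso and Wei [MW] for (1.1) and by del Pino and Wei [DW] for (1.2). For $N\ge3$, concentration in codimension two was obtained by Zhang [Z1] for (1.1) and by Agudelo and Pistoia [AP] for (1.2). Both papers assume rotational symmetry and reduce the problem to a planar equation with operator $-\operatorname{div}(a\nabla u)+au$.

That planar equation is studied further in [Z2], which is our starting point. Its spikes sit at critical points of $a$, and these correspond to minimal orbits. This raises the question whether minimality suffices when there is no symmetry. We show that it does under the usual nondegeneracy condition. We know of no earlier result of this kind for either equation.

Throughout, $\Gamma$ is a closed, embedded, two-sided minimal hypersurface of $\partial\Omega$, not necessarily connected. It is *nondegenerate* if its Jacobi operator $\mathcal L_\Gamma$ has trivial kernel. We write $\mathcal H_\Gamma$ for its $(N-2)$-dimensional volume measure, and $G$ for the Neumann Green function of $-\Delta+1$.

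**Theorem 1.1.** *Let $N\ge3$, let $\Gamma$ be nondegenerate, and let $\sigma>0$. There are $p_0$ and a set $\mathcal E$, with $|\mathcal E\cap[t,\infty)|\le e^{-\sigma t}$ for $t\ge p_0$, such that (1.1) has a solution $u_p$ for every $p\in[p_0,\infty)\setminus\mathcal E$. As $p\to\infty$,*
$$p\,u_p^{p+1}\rightharpoonup4\pi e\,\mathcal H_\Gamma,\qquad \max_{\overline\Omega}u_p\to\sqrt e,\qquad p\,u_p\to4\pi\sqrt e\int_\Gamma G(\cdot,y)\,dy.$$
*The first limit holds in the sense of measures on $\overline\Omega$, and the last locally uniformly in $\overline\Omega\setminus\Gamma$.*

**Theorem 1.2.** *Under the same assumptions there are $\lambda_0>0$ and a set $\mathcal E'$, with $|\mathcal E'\cap(0,t)|\le t^\sigma$ for $t\le\lambda_0$, such that (1.2) has a solution $u_\lambda$ for every $\lambda\in(0,\lambda_0]\setminus\mathcal E'$. As $\lambda\to0$, in the same senses,*
$$\lambda e^{u_\lambda}\rightharpoonup4\pi\,\mathcal H_\Gamma,\qquad u_\lambda\to4\pi\int_\Gamma G(\cdot,y)\,dy.$$

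**Corollary 1.3.** *Such a $\Gamma$ exists, and both theorems apply, for a $C^\infty$-open and dense set of bounded domains in $\mathbb R^3$. For $4\le N\le8$ the same holds among domains with a simply connected boundary component.*

Exceptional parameters also occur in [MM, M, MaM, DMM]. We do not know whether they can be removed here. We do not treat submanifolds that enter the interior of $\Omega$.

Two difficulties appear when symmetry is dropped. First, the layer has width of order $e^{-p/4}$ and a logarithmic tail. Its position and width satisfy nonlocal equations, whose expansions in powers of $1/p$ never locate the layer to within its own width. Second, the linearized operator has about $e^{(N-2)p/4}$ negative eigenvalues, and eigenvalues cross zero as $p$ varies. We can therefore expect only an exponentially large bound for the inverse, and we need an exponentially small error.

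We use the displacement of the layer as an independent unknown, acting by a diffeomorphism. In these variables the linearized operator, apart from one resonant mode, has an inverse bounded by a power of $p$. We then change the sign of the tangential stiffness of that mode. The modified problem has no resonance and can be solved exactly. The modification is exponentially small on tangentially smooth functions, so a finite iteration removes it to any exponential order.

Several ingredients have precedents. The selection of nonresonant parameters by eigenvalue monotonicity and Weyl's law comes from [MM, MaM]. For the Allen–Cahn equation, interfaces are moved by diffeomorphisms in [Pa], and inner second variations are related to the Jacobi operator in [L]. The planar gap of order $1/p$ is familiar from [EMP, MW].

Section 2 constructs approximate solutions. Section 3 treats the linearized and nonlinear problems, Section 4 the resonant mode, and Section 5 the theorems. Some technical proofs are placed in two appendices.

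## 2. Approximating solutions

We treat both problems in the form
$$-\Delta u+u=F_p'(u),\qquad\partial_\nu u=0.\tag{2.1}$$
In the *power case*, $F_p(u)=u_+^{p+1}/(p+1)$. In the *exponential case*, $F_p(u)=p^{-2}e^{p(u-1/2)}$, and $pu$ solves (1.2) with $\lambda=e^{-p/2}$.

Let $P$ be large and let $p\in I=[P,P+P^{-L}]$, where $L\ge3$ will be a large constant. Put
$$\delta=e^{-P/4},\qquad r_1=P^{-1/8}.$$
Only finitely many derivatives of any function are used, and $P$ is chosen after their number has been fixed. In an expression $p^C$, the exponent does not depend on $L$ or on the number $K$ introduced below. The symbol $o(1)$ refers to $P\to\infty$.

**Coordinates.** For a small function $f$ on $\Gamma$, let $\Gamma_f\subset\partial\Omega$ be its normal graph. For $y\in\Gamma$ and small $z=(z_1,z_2)$ with $z_2\ge0$, define $\Psi_f(y,z)$ as follows. Start at the point of $\Gamma_f$ above $y$, follow the normal geodesic in $\partial\Omega$ for signed length $z_1$, and then follow the inner normal of $\partial\Omega$ for length $z_2$. We use $\Psi_0$ as coordinates on a tube $\{|z|<3r_0\}$.

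Fix a smooth cutoff $0\le\kappa_0\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
$$\kappa=\kappa_0(|z|/r_0),\qquad\chi=\kappa_0(|z|/r_1).$$
The map $\Phi_f(y,z)=\Psi_{\kappa(z)f}(y,z)$, extended by the identity, is a diffeomorphism of $\overline\Omega$. It suffices to solve (2.1) in the metric $g$ obtained by pulling back the Euclidean metric by $\Phi_f$. For $|z|\le r_0$,
$$g^{zz}=\mathrm{Id},\qquad g^{zy}=0\qquad\text{on }\{z_2=0\}.\tag{2.2}$$

Let $dx$ be a fixed smooth measure equal to $dy\,dz$ in the tube, and write $dv_g=\vartheta\,dx$. The function $H(f)=\partial_1\vartheta|_{z=0}$ is the mean curvature of $\Gamma_f$ times its area element. Thus
$$H(0)=0,\qquad H'(0)=\mathcal L_\Gamma=-\Delta_\Gamma+\partial_1^2\vartheta|_{z=0,\,f=0}.$$

Let $\rho=(\delta^2+|z|^2)^{1/2}$, extended smoothly so as to be comparable to $1$ outside the tube, and let $w=\delta\rho^{-3}$. A subscript $z$ denotes a norm on the half-disc $|z|\le r_0$. The planar logarithmic Poincaré inequality and a dyadic sum give
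$$\int_{|z|\le r}\phi^2dz\le Cp\,r^2\|\phi\|_{H^1_z}^2,\qquad\int w\rho^\tau\phi^2dz\le Cp\,\delta^\tau\|\phi\|_{H^1_z}^2\tag{2.3}$$
for $\delta\le r\le r_0$ and $\tau\in\{0,\frac12\}$.

Choose finitely many vector fields $t_i$ spanning $T\Gamma$. Let $\mathcal T$ consist of the fields $\kappa t_i$, the field $\kappa\rho\partial_1$, and finitely many fixed smooth fields tangent to $\partial\Omega$. The latter vanish for $|z|\le r_0/2$ and generate all fields tangent to $\partial\Omega$ outside $\{|z|<r_0\}$.

We write $T^\alpha$ for a product of $|\alpha|$ elements of $\mathcal T$. For $T\in\mathcal T$, the entries of $\nabla T$ and all their $T^\alpha$-derivatives are bounded uniformly in $P$. An estimate holds *with derivatives* if it persists under $T^\alpha$, under powers of $\partial_p$, and under derivatives in any auxiliary parameters.

**The profile.** Let $W_\epsilon$ be the radial solution of $\Delta W+(1+\epsilon W)_+^{1/\epsilon}=0$ in $\mathbb R^2$ with $W(0)=0$. For $\epsilon=0$ the nonlinearity is $e^W$, and $W_0=-2\log(1+|Z|^2/8)$. The following lemma is proved in Appendix B.

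**Lemma 2.1.** *Given $j$, for small $\epsilon\ge0$ we have*
$$W_\epsilon(Z)=-\tfrac12\beta(\epsilon)\log(1+|Z|^2)+\gamma(\epsilon)+\widetilde W_\epsilon(Z),$$
*where $\beta,\gamma$ are of class $C^j$, $\beta(0)=4$, and $|\partial_\epsilon^i\nabla^k\widetilde W_\epsilon|\le C(1+|Z|)^{-1-k}$ for $i+k\le j$.*

Let $f$ and $m$ be functions of $(y,p)$, and possibly of auxiliary parameters, that are $O(1)$ with derivatives. Assume that $f$ is small in $C^3(\Gamma)$, and put $\mu=e^{-p/4+m}$. In the power case set
$$U_0=(p\mu^2)^{-\frac1{p-1}}\Big(1+\frac{W_{1/p}(z/\mu)}p\Big),\quad\mathcal V=\Big(1+\frac{W_{1/p}}p\Big)_+^{p-1},\quad A_0=\Big(\frac{e^{p/2}}p\Big)^{\frac1{p-1}},\quad c_0=4.$$
In the exponential case set
$$U_0=1+\frac{W_0(z/\mu)-2m}p,\qquad\mathcal V=e^{W_0},\qquad A_0=1,\qquad c_0=2.$$
In both cases
$$-\Delta_zU_0=F_p'(U_0),\qquad V_0:=F_p''(U_0)=\mu^{-2}\mathcal V(z/\mu).\tag{2.4}$$
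Lemma 2.1 gives, for a constant $\gamma_0$,
$$\frac p{A_0}U_0=-(4+e_1)\log\rho+c_0m+\gamma_0+e_2+O(\delta/\rho).\tag{2.5}$$
Here $e_1,e_2=O(1/p)$ do not depend on $z$. These estimates hold with derivatives, including powers of $\rho\nabla_z$. In particular, all such derivatives of $U_0$ of positive order are $O(1/p)$.

We also have
$$|\partial_p^i\partial_u^jF_p(u)|\le Cp^{j-2}w\qquad\text{whenever }|u-\kappa U_0|\le C/p.\tag{2.6}$$
This follows from $(1+t/p)_+^{p-j}\le Ce^{0.9t}$ for $t\le C$ and from $e^{0.9W_\epsilon}\le C(1+|Z|)^{-3}$.

For a function $v$ on the tube, define $R=\mathcal R_f[v]$ by requiring, for all test functions $\eta$ on $\overline\Omega$,
$$\int_\Omega\big(\langle\nabla(\kappa v+R),\nabla\eta\rangle_g+(\kappa v+R)\eta\big)dv_g=\int\vartheta(y,0)\nabla_zv\cdot\nabla_z(\kappa\eta)\,dx.\tag{2.7}$$
Our approximate solution is
$$U=\kappa U_0+R,\qquad R=\mathcal R_f[U_0].$$

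**Lemma 2.2.** *In $W^{1,2N}(\Omega)$, with derivatives, we have $\mathcal R_f[\gamma_0-4\log\rho]=O(1)$ and*
$$\frac p{A_0}R=\mathcal R_f[\gamma_0-4\log\rho]-c_0\kappa m+O(1/p).$$

*Proof.* By (2.2), the leading terms involving $v$ cancel in (2.7). Hence $R$ solves a Neumann problem with right side $\eta\mapsto\int(\mathbf e\cdot\nabla\eta+e_0\eta)$. Here $\mathbf e$ and $e_0$ are linear combinations of $\rho\nabla_zv$, $\nabla_yv$ and $v$, with coefficients that are bounded with derivatives.

The $W^{1,2N}$ estimate for the Neumann problem and Lemma A.1 bound $R$, with derivatives, by the $L^{2N}$ norms of these three quantities and their derivatives. Now use (2.5), the bounds $\|\log\rho\|_{L^{2N}}\le C$ and $\|\delta/\rho\|_{L^{2N}}\le C\delta^{1/N}$, and the identity $\mathcal R_f[m]=-\kappa m$. $\square$

By Sobolev embedding in $\Omega$ and in $y$, we obtain, with derivatives,
$$\|R\|_{C^{1/2}(\overline\Omega)}+\sup_y\|\nabla R\|_{L^4_z}\le C/p.\tag{2.8}$$
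By (2.5) and the rotational symmetry of $U_0$, for $j=1,2$ and with derivatives,
$$\int\chi^j|\nabla_zU_0|^2dz=2\int\chi^j(\partial_1U_0)^2dz=\frac{4\pi A_0^2}p+O\Big(\frac{\log p}{p^2}\Big).\tag{2.9}$$

**Moving the layer.** For a small function $h$ on $\Gamma$, let $\Theta_h(y,z)=(y,z_1+\chi h(y),z_2)$. Let $\mathcal J(h,u)$ be the energy of $u\circ\Theta_h^{-1}$ associated with (2.1) in the metric $g$. A change of variables gives
$$\mathcal J(h,u)=\int_\Omega\Big(\tfrac12M(x,h)[\mathbf v,\mathbf v]+B(x,h)\big(\tfrac12u^2-F_p(u)\big)\Big)dx,\tag{2.10}$$
where
$$\mathbf v=\nabla u-\frac{\partial_1u}{1+h\partial_1\chi}\nabla(\chi h),\qquad B=(1+h\partial_1\chi)\,\vartheta\circ\Theta_h,\qquad M=B\,g^{-1}\circ\Theta_h.$$
From now on $M$, $B$ and their $h$-derivatives $M_h,B_h,\dots$ are evaluated at $h=0$. Integrating by parts in $y$, we define $E(y)$ by
$$\int_\Gamma Eh=\partial_h\mathcal J(0,U)[h]=\int_\Omega\Big(\tfrac h2M_h[\nabla U,\nabla U]+hB_h\big(\tfrac12U^2-F_p(U)\big)-\partial_1U\,M[\nabla U,\nabla(\chi h)]\Big)dx.$$

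**Proposition 2.3.** *There is a function $m_0(y)$, independent of $p\in I$ and $O(1)$ with derivatives, with the following property. For every $K$ we can choose $f,m$ so that, with derivatives,*
$$f=O(p^{-3/4}),\qquad m=m_0+O(p^{-3/4}),\qquad R|_\Gamma=O(p^{-K}),\qquad E=O(p^{-K}).$$

*Proof.* By (2.2), at $z=0$ the $zz$ block of $M_h$ is $H(f)\,\mathrm{Id}$, and the $zy$ blocks of $M$ and $M_h$ vanish. Apart from $\frac12H(f)\int\chi|\nabla_zU_0|^2dz$, every term in $E$ therefore comes from an integrand containing one of the factors $z$, $\nabla\chi$, $\nabla_yU$, $\nabla R$, $U^2$, $F_p(U)$. By (2.5), (2.6) and (2.8), such terms are $O(p^{-2}/r_1)$ with derivatives. With (2.9) and Lemma 2.2, this gives
$$\mathbf E(f,m):=\Big(\frac{pE}{2\pi A_0^2},\frac{pR|_\Gamma}{A_0}\Big)=\Big(H(f),\ \mathcal R_f[\gamma_0-4\log\rho]|_\Gamma-c_0m\Big)+O(p^{-3/4}).$$

The leading part vanishes at $x_0=(0,m_0)$, where $c_0m_0=\mathcal R_0[\gamma_0-4\log\rho]|_\Gamma$. Its differential $D$ at $x_0$ is triangular, with diagonal entries $\mathcal L_\Gamma$ and $-c_0$. By nondegeneracy, $D$ is invertible and $D^{-1}$ preserves estimates with derivatives.

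Suppose that $x-x_0=O(P^{-3/4})$ and $d=O(\tau)$, where $\tau\le P^{-3/4}$. Apply the expansion of $\mathbf E$ to the family $x_0+\theta_1P^{3/4}(x-x_0)+\theta_2d/\tau$, with $\theta_1,\theta_2$ as auxiliary parameters. Taylor's formula gives
$$\mathbf E(x+d)=\mathbf E(x)+Dd+O(P^{-3/4}\tau).$$
Thus each step of the iteration $x\mapsto x-D^{-1}\mathbf E(x)$, started at $x_0$, gains a factor $P^{-3/4}$. Finitely many steps suffice. $\square$

We fix this choice of $f,m$ and write $V=F_p''(U)$. With derivatives,
$$R=O(p^{-K}+\rho^{1/2}).\tag{2.11}$$
For derivatives in $y$ and $p$ this follows from (2.8) and Proposition 2.3. A derivative involving $\rho\partial_1$ has the form $\psi=\rho\partial_1\psi_1$, where $\psi$ and $\psi_1$ are bounded in $C^{1/2}$. The mean value theorem on a segment of length $\rho$ then gives $\psi=O(\rho^{1/2})$. By (2.6), for $|z|\le r_0$ and with derivatives,
$$F_p'(U)-F_p'(U_0),\quad V-V_0\ =\ O\big(p^C(p^{-K}+\rho^{1/2})w\big).\tag{2.12}$$

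## 3. The linearized problem and the nonlinear problem

Let $X=H^1(\Gamma)\times H^1(\Omega)$, with elements $\xi=(h,\phi)$ and the usual norm. For functions on $\Gamma$ put $\|a\|_\delta^2=\int_\Gamma(a^2+\delta^2|\nabla a|^2)$.

A translation of the layer can be represented either by $h$ or by $\phi$. To remove this redundancy, define
$$\zeta=\delta^{-3}z_1\kappa_0(|z|/\delta),\qquad b(\phi)=\int\zeta\phi\,dz,\qquad\mathcal I_p(\xi)=\mathcal J(h,U+\phi)+\tfrac12\|b(\phi)\|_\delta^2.$$
Since $U_0$ is radially decreasing, (2.8) gives
$$b(\partial_1U)\le-\frac c{p\delta}.\tag{3.1}$$
We write $\mathcal F_p=\mathcal I_p'$ and $\mathbf Q_p=\mathcal F_p'(0)$, and identify bilinear forms with operators $X\to X^*$.

Let $-\omega$ be the lowest eigenvalue of $-\Delta-\mathcal V$ in $\mathbb R^2$ at $p=P$. Let $\mathcal Y$ be its positive radial eigenfunction, with $\int_{\mathbb R^2_+}\mathcal Y^2=1$. Since $\mathcal V\to e^{W_0}$, the number $\omega$ has a positive limit. The function $\mathcal Y$ converges and decays exponentially, uniformly in $P$, together with its derivatives. Put
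$$Y=\kappa_0(|z|/\delta^{3/4})\,\mathcal Y(z/\mu(y,P)),\qquad a(\phi)=\frac{\int Y\phi\,dz}{\int Y^2dz},\qquad X^\perp=\{\xi:a(\phi)=0\}.$$
We write $aY$ for $(0,aY)\in X$; its norm is comparable to $\|a\|_\delta$. Then $X=\{aY\}\oplus X^\perp$, and by (2.3) the projections have norm at most $C\sqrt p$. Fix a constant $C_0$ with $C_0\delta^2\ge2\max\mu^2$, and define
$$\mathcal P(\xi,\xi')=-C_0\delta^2\int_\Gamma\nabla a(\phi)\cdot\nabla a(\phi').$$
The objects $b$, $Y$, $X^\perp$ and $\mathcal P$ do not depend on $p\in I$.

The field $\kappa t_i$ acts on $h$ as $t_i$, and the other fields in $\mathcal T$ act on $h$ as zero. The induced action on functionals and forms is described in Appendix A. Let $X^s$ and $X^s_*$ have the norms
$$\|\xi\|_s=\sum_{|\alpha|\le s}\|T^\alpha\xi\|_X,\qquad\|F\|_{s,*}=\sum_{|\alpha|\le s}\|T^\alpha F\|_{X^*}.$$
Put $s_0=2N+2$ and $\mathcal B_s=\{\|\xi\|_s<P^{-2}\}$. The following lemma is proved in Appendix A.

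**Lemma 3.1.** *Let $s\ge s_0$.*

(a) *We have $\|\phi\|_\infty+\|h\|_{C^2}\le C\sqrt p\,\|\xi\|_{s_0}$. The map $(p,\xi)\mapsto\mathcal F_p(\xi)$ is $C^2$ from $I\times\mathcal B_s$ to $X^s_*$, with derivatives bounded by $p^C$.*

(b) *The map $(p,\xi)\mapsto\mathcal F'_p(\xi)$ is $C^2$ from $I\times\mathcal B_{s_0}$ to the bounded symmetric forms on $X$. It and its derivatives are bounded by $p^C$. If $\xi\in\mathcal B_{s+s_0}$, then $\|T^\alpha\mathcal F_p'(\xi)\|+\|T^\alpha\mathcal P\|\le p^C$ for $|\alpha|\le s$.*

(c) *We have $\|\mathcal F_p(0)\|_{s,*}+\|\partial_p\mathcal F_p(0)\|_{s,*}\le p^{C-K}$ and $\|\mathcal P\xi\|_{s,*}\le p^C\delta^2\|\xi\|_{s+2}$.*

The main linear result is the following.

**Proposition 3.2.** *If $L$ is large and $K\ge L$, the following hold uniformly for $p\in I$.*

(i) *$|\mathbf Q_p(aY,\xi)|\le p^{C-L}\|a\|_\delta\|\xi\|_X$ for $\xi\in X^\perp$.*

(ii) *The restriction of $\mathbf Q_p$ to $X^\perp$ has an inverse of norm at most $Cp^2$.*

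(iii) *We have*
$$\mathbf Q_p(aY,aY)=\int_\Gamma(\mu^2|\nabla a|^2-\omega a^2)+o(1)\|a\|_\delta^2,\qquad\partial_p\mathbf Q_p(aY,aY)=-\frac\omega2\int_\Gamma a^2+o(1)\|a\|_\delta^2.$$

We need one planar estimate, proved in Appendix B.

**Lemma 3.3.** *Let $p=P$, fix $y\in\Gamma$, and let $\bar\phi$ be the mean of $\phi$ on the arc $|z|=\sqrt\delta$. For every $c_1>0$ there is $c>0$, independent of $y$ and of large $P$, such that $a(\phi)=0$ implies*
$$\int_{|z|\le\sqrt\delta}(|\nabla_z\phi|^2-V_0\phi^2)dz+c_1\Big(b(\phi)^2+\frac{\bar\phi^2}p\Big)\ge\frac cp\int_{|z|\le\sqrt\delta}|\nabla_z\phi|^2dz.$$

*Proof of Proposition 3.2.* By Lemma 3.1(b), $\|\mathbf Q_p-\mathbf Q_P\|\le p^{C-L}$. Except in the formula for $\partial_p\mathbf Q_p$, we may therefore take $p=P$ and drop the subscript.

**Step 1: The second variation.** Put $\mathbf d=\nabla\phi-\partial_1U\,\nabla(\chi h)$, and let $d_1$ be its $z_1$ component. Along the line through $(0,U)$ with direction $\xi$, the first two derivatives of $\mathbf v$ are $\mathbf d$ and $-2d_1\nabla(\chi h)$. Hence
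$$\begin{aligned}\mathbf Q(\xi,\xi)=\mathbf Q^0(\xi,\xi)&+\int_\Omega h^2\Big(\tfrac12M_{hh}[\nabla U,\nabla U]+B_{hh}\big(\tfrac12U^2-F_p(U)\big)\Big)dx\\&+2\int_\Omega\Big(hM_h[\nabla U,\mathbf d]+hB_h(U-F_p'(U))\phi-d_1M[\nabla U,\nabla(\chi h)]\Big)dx,\end{aligned}\tag{3.2}$$
where
$$\mathbf Q^0(\xi,\xi)=\int_\Omega\big(M[\mathbf d,\mathbf d]+\vartheta(1-V)\phi^2\big)dx+\|b(\phi)\|_\delta^2.$$

**Step 2: Proof of (i) and (iii).** By parity, $b(aY)=0$. In the polarization of (3.2) with one argument $aY$, all integrals are supported in $|z|\le2\delta^{3/4}$.

Replace $M,M_h,\vartheta,B_h$ by their values at $z=0$, and replace $U$ by $U_0$. Discard the terms containing $\nabla_yU_0$ or $\nabla_yY$, and the terms $aY\phi$ and $haYU_0$. By (2.3), (2.8) and (2.12), the total error is at most $p^{C-K}\|a\|_\delta\|\xi\|_X$. Up to bounded functions of $y$, three fibre integrals remain:
$$a\!\int(\nabla_zY\cdot\nabla_z\phi-V_0Y\phi)dz,\qquad\nabla a\cdot\!\int Y(\nabla_y\phi-\partial_1U_0\nabla h)dz,\qquad ah\!\int(\nabla_zU_0\cdot\nabla_zY-F_p'(U_0)Y)dz.$$
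The first equals $-\omega\mu^{-2}a\int Y\phi\,dz=0$, up to a cutoff error smaller than any power of $\delta$. The third vanishes by (2.4). By parity and $\int Y\phi\,dz=0$, the second equals $-\nabla a\cdot\int\phi\,\nabla_yY\,dz$. Its integral over $\Gamma$ is $O(\delta\sqrt p)\|a\|_\delta\|\xi\|_X$. This proves (i).

The same substitutions give the first formula in (iii). For the second, Proposition 2.3 gives $\partial_pg=o(1)$ and $\partial_p\log\mu=-\frac14+o(1)$. By (2.4), (2.12) and Lemma 2.1,
$$\int Y^2\partial_pV\,dz=\frac14\int_{\mathbb R^2_+}(2\mathcal V+Z\cdot\nabla\mathcal V)\mathcal Y^2dZ+o(1)=\frac\omega2+o(1).$$
The last equality follows by differentiating at $t=1$ the lowest eigenvalue $-t^2\omega$ of $-\Delta-t^2\mathcal V(tZ)$. This proves (iii).

**Step 3: A Gårding inequality.** Let $\mathcal S=\{|z|\le\sqrt\delta\}$, and define
$$\mathcal G(\xi)^2=\int_{\Omega\setminus\mathcal S}|\mathbf d|^2+\int_{\mathcal S}\Big(|\mathbf d_y|^2+\frac{|\mathbf d_z|^2}p\Big)+\int_\Omega\phi^2+\|b(\phi)\|_\delta^2,\qquad\mathcal N(\xi)^2=\mathcal G(\xi)^2+\frac{\|h\|_2^2}p.$$
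In the tube,
$$\mathbf d_y=\nabla_y\phi-\chi\partial_1U\,\nabla h,\qquad\mathbf d_z=\nabla_z\phi-h\,\partial_1U\,\nabla\chi.$$
The term $h\,\partial_1U\nabla\chi$ vanishes on $\mathcal S$ and has $L^2$ norm at most $C\|h\|_2/(pr_1)=o(1)\mathcal N$. Using the planar embedding $W^{1,4/3}\subset L^4$, we get
$$\|\phi\|_{L^2_yH^1_z}\le C\sqrt p\,\mathcal N,\qquad\|\phi\|_{L^2_yL^4_z}\le C\mathcal N.\tag{3.3}$$
Moreover, $\nabla b(\phi)=\int\zeta\mathbf d_y\,dz+b(\partial_1U)\nabla h$ and $\|\zeta\|_{L^2_z}\le C/\delta$. So (3.1) gives
$$\|\nabla h\|_2\le Cp\,\mathcal G,\qquad\text{and hence}\qquad c\,\mathcal N\le\|\xi\|_X\le Cp\,\mathcal N.\tag{3.4}$$

We now estimate the last integral in (3.2). The function $\Xi=|z||\nabla U|+|\nabla_yU|+|U|$ satisfies $\sup_y\|\Xi\|_{L^4_z}\le C/p$.Thus $\|\Xi\|_{L^2_z}$ is $O(r_1^{1/2}/p)$ on the support of $\chi$, and $O(\delta^{1/4}/p)$ on $\mathcal S$. Also $\|\nabla U\|_{L^2_z}\le Cp^{-1/2}$. For $k\in L^2(\Gamma)$ it follows that
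$$\int_{\operatorname{supp}\chi}|k|\,\Xi\,|\mathbf d|\le Cr_1^{1/2}p^{-1}\|k\|_2\,\mathcal G,\qquad\int_{\operatorname{supp}\chi}|k||\nabla U||\mathbf d|\le C\|k\|_2\,\mathcal G.\tag{3.5}$$
By (2.2) and $H(f)=O(p^{-3/4})$,
$$|M_h[\nabla U,\mathbf d]|\le C(p^{-3/4}|\nabla U|+r_1^{-2}\Xi)|\mathbf d|,\qquad|M[\nabla U,\nabla(\chi h)]|\le C\,\Xi\,(|\nabla h|+r_1^{-2}|h|),$$
and $|B_h|\le C(p^{-3/4}+r_1^{-2}|z|)$. To handle the term with $F_p'(U)$, use (2.3), (2.6) and (3.3). Together with (3.4) and (3.5), these bound the last integral in (3.2) by
$$C\big(p^{-3/4}\|h\|_2+r_1^{1/2}p^{-1}\|\nabla h\|_2\big)\mathcal N=o(1)\mathcal N^2.$$

The $h^2$ term is evaluated by (2.2) and (2.9). Let $c_*=2\pi\lim A_0^2$ and $q=\partial_1^2\vartheta|_{z=0,f=0}$, so that $\mathcal L_\Gamma=-\Delta_\Gamma+q$. After polarization we obtain
$$\mathbf Q(\xi,\xi')=\mathbf Q^0(\xi,\xi')+\frac{c_*}p\int_\Gamma qhh'+o(1)\mathcal N(\xi)\mathcal N(\xi').\tag{3.6}$$

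Now let $\xi\in X^\perp$. In $\mathbf Q^0$ we may replace $V$ by $V_0\mathbf 1_{\mathcal S}$, and on $\mathcal S$ we may replace $M,\vartheta$ by their values at $z=0$. By (2.3), (2.12) and (3.3), the error is $o(1)\mathcal N^2$.

Apply Lemma 3.3 on each fibre. The logarithmic Poincaré inequality bounds $\bar\phi^2/p$ by a constant times the squared $H^1_z$ norm of $\phi$ outside $\mathcal S$. So for small $c_1$ the extra terms in that lemma are absorbed. We get $\mathbf Q^0(\xi,\xi)\ge c\,\mathcal G^2-o(1)\mathcal N^2$, and therefore
$$\mathbf Q(\xi,\xi)\ge c\,\mathcal G^2-Cp^{-1}\|h\|_2^2-o(1)\mathcal N^2\qquad(\xi\in X^\perp).\tag{3.7}$$

**Step 4: Proof of (ii).** We claim that $\mathbf Q$ satisfies a uniform inf-sup condition on $(X^\perp,\mathcal N)$. Since $\mathbf Q$ is symmetric, this and (3.4) imply (ii).

Suppose the claim fails. Then, along a sequence $P\to\infty$, there are $\xi\in X^\perp$ with
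$$\mathcal N(\xi)=p^{-1/2},\qquad|\mathbf Q(\xi,\xi')|\le o(1)p^{-1/2}\mathcal N(\xi')\quad\text{for all }\xi'\in X^\perp.$$
By (3.7), $c\le\|h\|_2\le1$.

Put $\psi=\chi\partial_1U$ and $\varrho(y)=\int\psi^2dz$. By (2.8) and (2.9), $p\varrho\to c_*$ in $C^1(\Gamma)$. Also
$$\|\psi\|_{L^2_z}\le Cp^{-1/2},\qquad\|\psi\|_{L^{4/3}_z}+\|\nabla_y\psi\|_{L^{4/3}_z}\le C/p.$$
Set $\tilde h=p\big(\varrho h-\int\phi\psi\,dz\big)$. By (3.3), in $L^2(\Gamma)$,
$$\tilde h=c_*h+o(1),\qquad\nabla\tilde h=-p\int\psi\,\mathbf d_y\,dz+o(1)=O(1).\tag{3.8}$$
Along a subsequence, $h\to h_\infty\ne0$ in $L^2(\Gamma)$ and $\tilde h\rightharpoonup c_*h_\infty$ in $H^1(\Gamma)$.

Test with $\xi'=(h',0)$, where $h'$ is fixed and smooth. Then $\mathcal N(\xi')\le Cp^{-1/2}$, $\mathbf d'_y=-\psi\nabla h'$, and $\|\mathbf d_z'\|_2=o(p^{-1/2})$. By (2.2), (3.5) and (3.8),
$$p\,\mathbf Q^0(\xi,\xi')=-p\int\psi\,\mathbf d_y\cdot\nabla h'\,dx+o(1)=\int_\Gamma\nabla\tilde h\cdot\nabla h'+o(1).$$
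Passing to the limit in (3.6) gives $\mathcal L_\Gamma h_\infty=0$. This contradicts nondegeneracy. $\square$

We now fix $L$ so large that each error $p^{C-L}$ in this section and the next is $o(1)$. This choice depends only on $N$. The next proposition turns a polynomially small error into an exponentially small one.

**Proposition 3.4.** *Let $k\ge1$. If $K$ is large enough, there is a $C^1$ map $I\ni p\mapsto\xi_p^*\in X^{2s_0}$ such that*
$$\|\xi_p^*\|_{2s_0}+\|\partial_p\xi^*_p\|_{2s_0}\le p^{-L},\qquad\|\mathcal F_p(\xi_p^*)\|_{s_0,*}\le\delta^k.$$

*Proof.* By Proposition 3.2(iii) and the choice of $C_0$, we have $(\mathbf Q_p+\mathcal P)(aY,aY)\le-c\|a\|_\delta^2$. The form $\mathcal P$ vanishes when either argument lies in $X^\perp$. By Proposition 3.2(i) and (ii), $\mathbf Q_p+\mathcal P$ therefore has an inverse of norm at most $p^C$.

By Lemmas 3.1(b) and A.1, this inverse maps $X_*^s$ to $X^s$ with norm at most $p^C$, for $s_0\le s\le S:=2s_0+2k$. By Lemma 3.1(a) and the contraction principle, $\mathcal F_p+\mathcal P$ is a diffeomorphism on a ball of radius $p^{-C}$ about $0$ in each of these spaces. Its inverse has Lipschitz constant $p^C$, and its range contains a ball of radius $p^{-C'}$ about $\mathcal F_p(0)$.

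Starting from $\xi_0=0$, solve in $X^S$
$$\mathcal F_p(\xi_{j+1})+\mathcal P\xi_{j+1}=\mathcal P\xi_j,\qquad j=0,\dots,k-1.$$
By Lemma 3.1(c), this is possible when $K$ is large, and $\|\xi_j\|_S\le p^{C-K}$ with $C$ depending on $k$. Differentiating the equation in $p$ gives the same bound for $\partial_p\xi_j$.

Subtracting consecutive equations, for $s_0\le s\le S-2$,
$$\|\xi_{j+1}-\xi_j\|_s\le p^C\delta^2\|\xi_j-\xi_{j-1}\|_{s+2}.$$
Hence $\mathcal F_p(\xi_k)=-\mathcal P(\xi_k-\xi_{k-1})$ has norm at most $p^C\delta^{2k}$ in $X_*^{s_0}$. Take $\xi_p^*=\xi_k$. $\square$

## 4. Reduction to the resonant mode

Let $\mathbf L_p=\mathcal F_p'(\xi_p^*)$.

**Proposition 4.1.** *For $0<\eta\le\delta$ there is a closed subset of $I$, of measure at most $C\delta^{2-N}\eta$, outside which $\mathbf L_p:X\to X^*$ is invertible and $\|\mathbf L_p^{-1}\|\le p^C/\eta$.*

*Proof.* By Lemma 3.1(b) and Proposition 3.4, both $\mathbf L_p-\mathbf Q_p$ and its $p$-derivative have norm at most $p^{C-L}$. With respect to the fixed splitting $X=\{aY\}\oplus X^\perp$, write
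$$\mathbf L_p=\begin{pmatrix}\mathbf A&\mathbf B^*\\\mathbf B&\mathbf C\end{pmatrix}.$$
Then $\|\mathbf B\|\le p^{C-L}$ and $\|\mathbf C^{-1}\|\le Cp^2$. The $p$-derivatives of all blocks are bounded by $p^C$.

It follows that $\mathbf B^*\mathbf C^{-1}\mathbf B$ and its $p$-derivative are $o(1)$. So the Schur complement $S_p=\mathbf A-\mathbf B^*\mathbf C^{-1}\mathbf B$, a form on $H^1(\Gamma)$, satisfies both formulas of Proposition 3.2(iii). In particular,
$$\Big(\partial_pS_p-\frac14S_p\Big)(a,a)=-\frac14\int_\Gamma(\mu^2|\nabla a|^2+\omega a^2)+o(1)\|a\|_\delta^2\le-c\|a\|_\delta^2.$$

Let $\lambda_j(p)$ be the min-max values of $e^{-(p-P)/4}S_p$ relative to $\|\cdot\|_\delta^2$. They are continuous and satisfy
$$\lambda_j(p')\le\lambda_j(p)-c(p'-p)\qquad\text{for }p'>p.$$
Thus $\{p:|\lambda_j(p)|\le\eta\}$ has measure at most $C\eta$.

Weyl's law on $\Gamma$ gives $\lambda_j\ge c$ for $j>C\delta^{2-N}$, and the spectrum below $c$ consists of min-max values. So, outside a closed set of measure at most $C\delta^{2-N}\eta$, we have $\|S_p^{-1}\|\le C/\eta$. Block inversion completes the proof. $\square$

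## 5. Proofs of the theorems

**Proof of Theorems 1.1 and 1.2.** Take $\eta=\delta^{N+2+4\sigma}$ in Proposition 4.1. The excluded part of $I$ has measure at most $Ce^{-(\sigma+1)P}$. Partition a half-line into intervals $[P,P+P^{-L}]$, and let $\mathcal E$ be the union of their excluded parts. Then $|\mathcal E\cap[t,\infty)|\le e^{-\sigma t}$ for large $t$.

Let $p\in I\setminus\mathcal E$. By Lemmas 3.1(b) and A.1, the map $\mathbf L_p^{-1}:X_*^{s_0}\to X^{s_0}$ has norm at most $\delta^{-C_*}$, where $C_*$ depends only on $N$ and $\sigma$. Choose an integer $k\ge2C_*+2$ in Proposition 3.4, then choose $K$, and finally take $P$ large. By Lemma 3.1(a), the map
$$\xi\mapsto\xi-\mathbf L_p^{-1}\mathcal F_p(\xi)$$
is a contraction on the ball $\|\xi-\xi_p^*\|_{s_0}\le2\delta^{k-C_*}$. We obtain $\xi=(h,\phi)$ with
$$\mathcal F_p(\xi)=0,\qquad\|\phi\|_\infty+\|h\|_{C^2}\le p^{-2}.$$

It remains to remove the term involving $b$. Put $u=U+\phi$ and $\ell=(1-\delta^2\Delta_\Gamma)b(\phi)$. The function $\ell$ is bounded, and
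$$\partial_h\mathcal J(h,u)=0,\qquad\partial_u\mathcal J(h,u)[\phi']=-\int_\Gamma\ell\,b(\phi').$$
Elliptic regularity gives $u\in W^{2,r}(\Omega)$ for all $r<\infty$. Since $\mathcal J(h,u)$ depends only on $u\circ\Theta_h^{-1}$, for every smooth $h'$ we have
$$0=\partial_h\mathcal J(h,u)[h']=-\partial_u\mathcal J(h,u)\Big[\frac{\chi h'\partial_1u}{1+h\partial_1\chi}\Big]=\int_\Gamma\ell\,h'\,b(\partial_1u).$$
An integration by parts gives $|b(\partial_1\phi)|\le C\|\phi\|_\infty/\delta$. By (3.1), $b(\partial_1u)<0$ everywhere on $\Gamma$, and so $\ell=0$.

Consequently $\tilde u=u\circ\Theta_h^{-1}\circ\Phi_f^{-1}$ is a bounded nontrivial weak solution of (2.1) in the Euclidean metric. It is positive by the maximum principle, and smooth by elliptic regularity.

Both diffeomorphisms tend to the identity in $C^1$. By (2.11), $p(u-U_0)\to0$ on each set $|z|\le C\delta$. By (2.6), $pF_p'(u)\le Cw$. Since $\int_{\mathbb R^2_+}e^{W_0}=4\pi$, dominated convergence in the variable $z/\mu$ gives
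$$pF_p'(\tilde u)\rightharpoonup4\pi\,(\lim A_0)\,\mathcal H_\Gamma.$$
The left side tends to zero locally uniformly away from $\Gamma$, so Green's formula gives the limit of $p\tilde u$.

In the power case, $A_0\to\sqrt e$. Moreover, $u\le\sqrt e+o(1)$ everywhere and $u\to\sqrt e$ on each set $|z|\le C\delta$. This gives the remaining limits in Theorem 1.1.

In the exponential case, take $\lambda=e^{-p/2}$ and $u_\lambda=p\tilde u$, and let $\mathcal E'$ be the image of $\mathcal E$. Then $\lambda e^{u_\lambda}=pF_p'(\tilde u)$, and $|\mathcal E'\cap(0,t)|\le t^{1+2\sigma}$. This proves Theorem 1.2. $\square$

**Proof of Corollary 1.3.** Openness follows from the implicit function theorem, so we prove density.

If $N=3$, then $\partial\Omega$ contains a simple closed geodesic. On a sphere this is the Lusternik–Schnirelmann theorem (see [G]); on any other surface, take a shortest noncontractible loop. The geodesic is two-sided because $\partial\Omega$ is orientable.

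If $4\le N\le8$, each boundary component contains a smooth closed embedded minimal hypersurface [Pi, SS]. It is two-sided if the component is simply connected.

In either case, let $\Gamma$ be connected. Its Euclidean mean curvature vector has the form $k\nu$, and $k\not\equiv0$ because $\Gamma$ is closed. Move $\partial\Omega$ along $\nu$ by $\theta z_1^2k(y)$, cut off away from $\Gamma$.

The induced metric changes by $O(z_1^2)$, so $\Gamma$ stays minimal. The second variation of area changes by a nonzero constant times $\theta\int k^2h^2$. By unique continuation, $\int k^2h^2$ is positive definite on $\ker\mathcal L_\Gamma$. Hence $\Gamma$ is nondegenerate for all small $\theta\ne0$. $\square$

## Appendix A

For $T\in\mathcal T$, let $S_\theta$ denote composition with the flow of $T$. These operators are bounded on $X$ and on $W^{1,r}(\Omega)$, uniformly in $P$, for $|\theta|\le1$. For a functional $F$ and a bilinear form $\mathbf L$, put
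$$TF=\frac d{d\theta}\Big|_{0}F\circ S_{-\theta},\qquad T\mathbf L=\frac d{d\theta}\Big|_0\mathbf L(S_{-\theta}\cdot,S_{-\theta}\cdot).$$
For the integral expressions in this paper, these operations apply $T$ to the coefficients and add multiples of the coefficients by entries of $\nabla T$.

**Lemma A.1.** *Let $\mathbf L$ be an isomorphism from $X$ to $X^*$, or from $W^{1,r}$ to $(W^{1,r'})^*$. Suppose that $\|\mathbf L^{-1}\|\le\Lambda$ and $\|T^\alpha\mathbf L\|\le\Lambda$ for $|\alpha|\le s$, where $\Lambda\ge1$. Then*
$$\sum_{|\alpha|\le s}\|T^\alpha\mathbf L^{-1}F\|\le C\Lambda^{2s+1}\sum_{|\alpha|\le s}\|T^\alpha F\|.$$

*Proof.* Let $\mathbf L\xi=F$. Difference quotients along the flow show that $T\xi$ exists and that $\mathbf L(T\xi)=TF-(T\mathbf L)\xi$. The estimate follows by induction on $|\alpha|$. $\square$

**Proof of Lemma 3.1.** We first show that
$$p^{-1/2}\|\phi\|_\infty+\sup_y\|\nabla\phi\|_{L^2(|z|\le r_0/2)}+\|h\|_{C^2}\le C\|\xi\|_N.\tag{A.1}$$
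The bounds for the last two terms follow from Sobolev embedding on $\Gamma$.

For the first, consider a half-box of size comparable to $\rho$ in the $z$ variables, and rescale it to unit size with coordinates $Z$. By (2.3) and the scale invariance of the planar Dirichlet integral, the rescaled function has norm at most $C\sqrt p\,\|\xi\|_N$ in $H^1_{Z_2}(H^N_{y,Z_1})$. This space embeds in $L^\infty$. Away from $\Gamma$ the same argument applies in fixed charts.

In particular, (2.6) applies to $u=U+\phi$ when $\xi\in\mathcal B_s$. By (2.10), apart from the term with $b$, the functional $\mathcal F_p(\xi)$ has the form
$$\xi'\mapsto\int_\Omega(\mathbf e\cdot\nabla\phi'+e_0\phi')+\int_\Gamma(\mathbf k\cdot\nabla h'+k_0h').$$
The functions $\mathbf e,e_0$ are sums of coefficients times $\nabla u$, $u$ or $F_p'(u)$. The functions $\mathbf k,k_0$ are fibre integrals of coefficients times $\nabla u\otimes\nabla u$, $u^2$ or $F_p(u)$. The coefficients depend on $(h,\nabla h)$ only on $\operatorname{supp}\chi$. Their derivatives under $T^\alpha$, and in $p,h,\nabla h$, are bounded by $p^C$.

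By (2.3), it suffices to bound $T^\alpha\mathbf e$ and $(1+w)^{-1/2}T^\alpha e_0$ in $L^2(\Omega)$ for $|\alpha|\le s$, and $\mathbf k,k_0$ in $H^s(\Gamma)$. In each term produced by Leibniz's rule, at most one factor carries more than $s/2$ derivatives. Estimate that factor in $L^2$, with weight $1+w$ if it is of the form $T^\beta\phi$. Estimate the others by (A.1), which is possible because $s/2+N\le s$.

Derivatives of $F_p$ are controlled by (2.6) and $\int w\,dz\le C$. Derivatives of $\mathcal F_p$ in $(p,\xi)$ have the same structure, with further factors. This gives (a) for these terms.

For (b), the coefficients of the form $\mathcal F_p'(\xi)$ are bounded by $p^C$ in the following senses:

- those of $\nabla\phi\,\nabla\phi'$, in $L^\infty$;
- those of $\phi\phi'$ and $h\phi'$, pointwise relative to $1+w$;
- those of $(h,\nabla h)\nabla\phi'$, in $L^\infty_yL^2_z$;
- those of $(h,\nabla h)(h',\nabla h')$, in $L^\infty_yL^1_z$.

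By (A.1), these bounds persist under derivatives in $(p,\xi)$. They also persist under $T^\alpha$, $|\alpha|\le s$, when $\xi\in\mathcal B_{s+s_0}$. Together with (2.3), this gives (b) for these terms.

The kernels defining $a(\phi)$ and $b(\phi)$ are $O(w)$ with derivatives, and $\|w\|_{L^2_z}\le C/\delta$. So the terms involving $b$ and $\mathcal P$ obey the bounds in (a) and (b). The estimate for $\mathcal P$ in (c) follows from
$$\mathcal P(\xi,\xi')=C_0\delta^2\int_\Gamma\Delta_\Gamma a(\phi)\,a(\phi').$$

Finally, (2.4) and (2.7) give
$$\mathcal F_p(0)[\xi']=\int_\Gamma Eh'+\int_\Omega\big(\kappa\,\vartheta(y,0)F_p'(U_0)-\vartheta F_p'(U)\big)\phi'\,dx.$$
The remaining estimates in (c) follow from Proposition 2.3, (2.3), (2.6) and (2.12). $\square$

## Appendix B

**Proof of Lemma 2.1.** Put $\mathsf f(\epsilon,v)=(1+\epsilon v)_+^{1/\epsilon}$. Where $\mathsf f$ is positive,
$$\log\mathsf f=v\int_0^1\frac{ds}{1+s\epsilon v}.$$
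It follows that for $v\le0$ and small $\epsilon$, all derivatives of $\mathsf f$ up to a given order are $O(e^{0.9v})$.

In the variable $t=\log|Z|$ the equation is $W_{tt}=-e^{2t}\mathsf f(\epsilon,W)$, so $W_t$ is decreasing. By continuity at $\epsilon=0$, there is a fixed $t_0$ such that $W_t\le-3.5$ for $t\ge t_0$ and small $\epsilon$. Therefore $e^{2t}e^{0.9W}\le Ce^{-1.15t}$.

The $\epsilon$-derivatives of $W$ solve linear equations whose coefficients and sources decay exponentially. By induction, they grow at most linearly in $t$, and their second $t$-derivatives are $O(e^{-1.1t})$. Integrating twice from $t=\infty$ gives the expansion. Further $t$-derivatives are estimated from the equation. $\square$

**Proof of Lemma 3.3.** Use the variable $Z=z/\mu$. The domain becomes a half-disc of radius $r_*$, with $\log r_*=p/8+O(1)$. Define
$$\mathcal Z=Z\cdot\nabla W_{1/p}+\frac2{p-1}(p+W_{1/p})\qquad\text{or}\qquad\mathcal Z=Z\cdot\nabla W_0+2$$
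in the power and exponential cases, respectively. By scaling, $\Delta\mathcal Z+\mathcal V\mathcal Z=0$, and hence $\mathcal Z$ is orthogonal to $\mathcal Y$. Locally,
$$\mathcal Z\to\mathcal Z_\infty=2\,\frac{8-|Z|^2}{8+|Z|^2}.$$

Lemma 2.1 shows that $\|\nabla\mathcal Z\|_2\le C$ on the half-disc, and that $\mathcal Z(r_*)$ tends to $-3$ in the power case and to $-2$ in the exponential case. It also shows that $\varkappa=r_*\mathcal Z'(r_*)/\mathcal Z(r_*)$ is positive, and that $\varkappa\log r_*$ tends to $\frac13$ and $0$, respectively. The function $\mathcal Z$ lies in the kernel of the form
$$\mathfrak q(\phi)=\int(|\nabla\phi|^2-\mathcal V\phi^2)-\pi\varkappa\bar\phi^2.$$

We claim that, for a fixed large $C_1$ and every $\phi'$ with mean zero on the unit half-disc,
$$\mathfrak q(\phi')+c_1b(\phi')^2+C_1a(\phi')^2\ge c\|\nabla\phi'\|_2^2.\tag{B.1}$$
Suppose not. Take a violating sequence with $P\to\infty$ and $\|\nabla\phi'\|_2=1$, converging weakly on compact sets to $\phi_\infty$. By the decay of $\mathcal V$ and $\mathcal Y$, the terms $\int\mathcal V\phi'^2$, $a(\phi')$ and $b(\phi')$ converge along a subsequence.

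For each fixed $r$, the logarithmic Poincaré inequality gives
$$\pi\varkappa\bar\phi'^2\le\Big(\frac13+o(1)\Big)\int_{|Z|>r}|\nabla\phi'|^2+o(1).$$
Letting $P\to\infty$ and then $r\to\infty$, we find
$$\int_{\mathbb R^2_+}(|\nabla\phi_\infty|^2-e^{W_0}\phi_\infty^2)+c_1b(\phi_\infty)^2+C_1a(\phi_\infty)^2+\frac23\big(1-\|\nabla\phi_\infty\|_2^2\big)\le0.$$

Under stereographic projection, the first integral becomes the Neumann form of $-\Delta-2$ on a hemisphere. This form has index one, and its kernel is spanned by $\mathcal Z_\infty$ and $Z_1/(8+|Z|^2)$. So it is nonnegative on the orthogonal complement of the limiting ground state.

If $C_1>\lim\omega$, it follows that $\phi_\infty$ is a nonzero element of this kernel with $b(\phi_\infty)=0$. Thus $\phi_\infty$ is a multiple of $\mathcal Z_\infty$. This is impossible, because $\mathcal Z_\infty$ is positive on the unit half-disc and $\phi_\infty$ has mean zero there. This proves (B.1).

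Now let $a(\phi)=0$, and write $\phi=\phi'+t\mathcal Z$ with $\phi'$ of mean zero on the unit half-disc. Then
$$\mathfrak q(\phi)=\mathfrak q(\phi'),\qquad b(\phi)=b(\phi'),\qquad|a(\phi')|\le\delta|t|.$$
The last bound accounts for the cutoff in $Y$. Moreover, $t^2\le C(\bar\phi^2+p\|\nabla\phi'\|_2^2)$. Since $\varkappa>0$, the left side in Lemma 3.3 is at least
$$c\|\nabla\phi'\|_2^2+\frac{c_1}p\bar\phi^2-C_1\delta^2t^2\ \ge\ \frac cp\big(\|\nabla\phi'\|_2^2+t^2\big)\ \ge\ \frac cp\|\nabla\phi\|_2^2.\qquad\square$$
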